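\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{{\mathbb B}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aav}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Sums of Steklov eigenvalues of convex domains]{Long sums of Steklov eigenvalues of convex domains: the ball is optimal exactly up to dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We maximize the sum of the first $n$ Steklov eigenvalues over convex domains when $n$ is large, with no geometric correction factor. At fixed volume in dimensions $2$, $3$ and $4$, the ball is the unique maximizer for every sufficiently large $n$. It is then also extremal for long products, long reciprocal sums and the short-time heat trace. In each dimension $5$ and higher, ellipsoids beat the ball for infinitely many $n$. At fixed perimeter in the plane, maximizing sequences collapse, and we find the sharp asymptotic constant. The main tool is a second order expansion about the ball that is uniform in $n$.
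\end{abstract}

\maketitle

\section{\bf Introduction and Results}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. Its Steklov eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ are the numbers $\sigma$ for which the problem
\[
\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\sigma u\ \text{ on }\partial\Omega
\]
has a nonzero solution. They are the eigenvalues of the Dirichlet-to-Neumann operator, and their Rayleigh quotient is $\int_\Omega|\nabla u|^2/\int_{\partial\Omega}u^2$. Write
\[
S_n(\Omega)=\sigma_1(\Omega)+\dots+\sigma_n(\Omega).
\]

Girouard, Laugesen and Siudeja \cite{GLS} proved that among simply connected planar domains the disk maximizes $S_n$, once the sum is multiplied by the perimeter and divided by a distortion factor. They asked what happens without that factor, and they pointed out that their conformal and quasiconformal techniques are confined to the plane. Our question is this:
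\begin{center}
\emph{which convex domain of given volume, or given perimeter, maximizes $S_n$?}
\end{center}
We treat large $n$. The answer depends on the normalization and also on the dimension.

Weyl's law and the isoperimetric inequality show that each \emph{fixed} smooth domain, other than a ball, eventually has a smaller sum than the ball of equal volume. This does not identify a maximizer, because the competitor may change with $n$. It may have corners, it may vary on the scale of the wavelength of the $n$th eigenfunction, and it may be closer to the ball than any Weyl remainder can detect. In high dimensions, competitors of the last kind do win.

\subsection*{Spectrum of the ball}
Let $\B$ be the unit ball and $\Sp$ the unit sphere, and put $D=d-1$. Let $\Ha_k$ be the space of spherical harmonics of degree $k$, with dimension $m_k$ and Laplace eigenvalue $\lambda_k=k(k+D-1)$. The Steklov eigenvalues of $\B$ are the integers $k\ge0$, with eigenfunctions $r^kY$ for $Y\in\Ha_k$. Set
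\[
V_l=\Ha_0\oplus\dots\oplus\Ha_l,\qquad N_l=\dim V_l,\qquad s_l=\sum_{k\le l}km_k .
\]
We call $n=N_l-1$ a \emph{closed shell}. For such $n$ one has $S_n(\B)=s_l$.

\subsection*{Fixed volume, and the main result}
A convex domain is always bounded, open and nonempty. When $|\Omega|=|\B|$, define the isoperimetric deficit
\[
\delta(\Omega)=1-|\Sp|/|\partial\Omega|\in[0,1).
\]
It vanishes only for balls.

\begin{theorem}[The ball maximizes long sums]\label{th:main}
Let $d\in\{2,3,4\}$. There exist $n_0$ and $c>0$ such that every convex domain $\Omega\subset\R^d$ with $|\Omega|=|\B|$ satisfies
\[
S_n(\Omega)\le\big(1-c\,\delta(\Omega)\big)\,S_n(\B)\qquad\text{for all }n\ge n_0 .
\]
In particular, for each $n\ge n_0$ the ball is the unique maximizer of $S_n$ among convex domains of given volume, up to translation.
\end{theorem}

No smoothness is assumed, and $n_0$ does not depend on $\Omega$. Since the inequality is quantitative, it carries over to other spectral functionals.

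\begin{corollary}\label{co:functionals}
Let $d\in\{2,3,4\}$. There exist $n_1$ and $t_1>0$ such that the following holds for all $n\ge n_1$. Among convex domains of given volume $|\B|$, the ball is the unique maximizer of
\[
\sigma_1\cdots\sigma_n\qquad\text{and}\qquad \sum_{j=1}^n\sigma_j^{\,p}\quad(0<p\le1),
\]
and the unique minimizer of
\[
\sum_{j=1}^n\sigma_j^{-p}\quad(0<p\le d-1)\qquad\text{and}\qquad\sum_{j=0}^\infty e^{-t\sigma_j}\quad(0<t\le t_1).
\]
\end{corollary}

\subsection*{Dimensions five and higher}
The restriction on the dimension in Theorem~\ref{th:main} is sharp.

\begin{theorem}[Ellipsoids beat the ball]\label{th:high}
Let $d\ge5$. For every sufficiently large closed shell $n$, there are ellipsoids $\Omega$ arbitrarily close to $\B$ with $|\Omega|=|\B|$ and $S_n(\Omega)>S_n(\B)$.
\end{theorem}

Two effects compete. A deformation of the ball at fixed volume increases the surface area, which lowers the eigenvalues on average. It also splits each multiple eigenvalue into a cluster. Weyl's law assumes that neighboring clusters overlap, so that high members of one cluster can be traded for low members of the next. For a very small deformation at a closed shell no trade is possible, and the sum is larger than Weyl's law predicts. For ellipsoids the net relative change, as $n\to\infty$, is
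\begin{equation}\label{eq:net}
\frac{D^2-1}{4D}-\frac{D+2}{2D}=\frac{d^2-4d-2}{4(d-1)}
\end{equation}
times the mean square displacement of the boundary. This changes sign between $d=4$ and $d=5$.

\subsection*{Fixed perimeter in the plane}
Under the normalization of \cite{GLS} the optimal shapes are very different. The relevant model is a strip of half-width $\alpha>0$. Define
\[
\varrho(\alpha)=\int_0^\infty\big[(1-\xi\tanh\alpha\xi)_++(1-\xi\coth\alpha\xi)_+\big]\,d\xi,
\qquad \varrho_*=\min_{\alpha>0}\varrho(\alpha).
\]
We check in Section~\ref{sec:thin} that the minimum exists and that $0<\varrho_*<3/4$. Numerically $1/\varrho_*\approx1.35$.

\begin{theorem}[Sharp constant at fixed perimeter]\label{th:perimeter}
With the supremum taken over convex planar domains,
\[
\lim_{n\to\infty}\frac1{n^2}\sup_\Omega S_n(\Omega)|\partial\Omega|=\frac{\pi}{2\varrho_*}.
\]
The limit is approached by rectangles with aspect ratio proportional to $n$. Along any sequence of convex domains of fixed perimeter that approaches it, the area tends to zero.
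\end{theorem}

The disk gives only $\pi/2$.

\section{\bf Related work in the literature, and comparison with the Girouard--Laugesen--Siudeja bounds}

\subsection*{Prior work}
The known extremal properties of the ball mostly concern its lowest eigenvalue cluster. Weinstock \cite{W} maximized $\sigma_1$ at fixed perimeter among simply connected planar domains, and Bucur, Ferone, Nitsch and Trombetti \cite{BFNT} did so for convex domains in all dimensions. At fixed volume, the ball minimizes $\sum_{j\le d}1/\sigma_j$ by Brock \cite{Br}. It maximizes $\sigma_1\cdots\sigma_d$ by Henrot, Philippin and Safoui \cite{HPhS} in the convex case and by Zhang, Tang and Li \cite{ZTL} in general. Reciprocal sums of every length were handled by Hersch, Payne and Schiffer \cite{HPS}, for simply connected planar domains. Their result is stronger than the case $d=2$, $p=1$ of Corollary~\ref{co:functionals}, but it does not bound $S_n$ sharply.

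For high eigenvalues, upper bounds of Weyl order are due to Provenzano and Stubbe \cite{PS} and, at fixed volume, to Provenzano \cite{P}. Individual eigenvalues are typically not maximized by the ball; see the computations in \cite{AKO} and the perturbation results in \cite{VO,TV}. Dambrine, Kateb and Lamboley \cite{DKL} computed second shape derivatives of the first cluster at the ball.

Our problem is a Steklov counterpart of the asymptotic optimization of Laplace eigenvalue sums and Riesz means over convex sets, studied by Larson \cite{L} and by Frank and Larson \cite{FL}. There the conclusion is that optimizers \emph{converge} to a ball, unless they collapse. We borrow this dichotomy for the global part of our argument. Dirichlet sums near the ball are studied by Baur \cite{Ba}. We are not aware of an earlier result that identifies the exact maximizer of $S_n$ at fixed volume for any $n\ge2$.

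\subsection*{Comparison with the distortion bounds}
The estimates of \cite{GLS} read $S_n(\Omega)|\partial\Omega|\le2\pi gS_n(\B)$, with a distortion factor $g\ge1$. They hold for every $n$ and do not need convexity, so our theorems do not contain them. But they do not single out the disk at fixed area, even locally. For an ellipse of small eccentricity $e$ their starlike factor is $1+\frac5{64}e^4+O(e^6)$, while the perimeter exceeds that of the disk of equal area only by the factor $1+\frac3{64}e^4+O(e^6)$.

\subsection*{How the method differs}
As in \cite{GLS,LS}, we transplant eigenfunctions of the ball by a radial stretch combined with a change of angular variable, and we average over rotations. Two changes make the estimate strong enough. First, we transplant only the boundary values and then extend harmonically. The resulting energy gain can be computed exactly at second order, and it controls rough perturbations uniformly in $n$. Second, we choose the angular map to cancel the part of the deformation that averages out along great circles. Such averaging goes back to Weinstein's work on eigenvalue clusters \cite{We}. The reduction to a quadratic form on nearly spherical sets follows Fuglede \cite{Fu}.

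\section{\bf Open problems}

Our $n_0$ comes from compactness and limiting arguments and is not explicit. Numerical data indicate that $n_0>2$ in the plane (Section~\ref{sec:examples}). Does the disk maximize $S_n$ at fixed area for every $n\ge3$?

Convexity is used only to pass from local to global optimality; Proposition~\ref{pr:local} does not assume it. Can it be dropped from Theorem~\ref{th:main}? Is the constant in Theorem~\ref{th:perimeter} correct for all simply connected domains?

For $d\ge5$, Lemmas~\ref{le:crude} and \ref{le:weyl} imply that $\sup S_n(\Omega)/S_n(\B)\to1$ over convex domains of volume $|\B|$. We do not know the maximizers. The problem from \cite{GLS} of maximizing $(\sigma_1+\sigma_2)|\partial\Omega|$ is also not addressed here.

\section{\bf Transplantation and a uniform second order expansion}\label{sec:expansion}

From now on, $C$, $c$ and the constants implied by $O(\cdot)$ depend only on $d$, unless stated otherwise. We give $\Sp$ its probability measure $d\theta$, with mean $\av{\cdot}$ and $L^2$ norm $\|\cdot\|$, and we give $\B$ the measure $r^Ddr\,d\theta$. Derivatives of functions on $\Sp$ are spherical derivatives. The orthogonal projection onto $\Ha_k$ is $\Pi_k$.

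If $Y$ runs over an orthonormal basis of $\Ha_k$, then rotation invariance gives
\begin{equation}\label{eq:addition}
\sum_YY^2=m_k,\qquad\sum_YY\nabla Y=0,\qquad\sum_Y(\zeta\cdot\nabla Y)^2=\frac{m_k\lambda_k}D|\zeta|^2
\end{equation}
at every point and for every tangent vector $\zeta$. For $k\ge1$ and $u=r^kY$ it follows that, along every ray,
\begin{equation}\label{eq:rays}
\sum_Y\int_0^1|\nabla u|^2r^Ddr=km_k,\qquad\sum_Y\int_0^1u_r^2\,r^Ddr=\frac{k^2m_k}{2k+D-1}\le\frac{km_k}2 .
\end{equation}
Also $lN_l\le2s_l$, because $m_k$ is nondecreasing.

Let $a(\theta)$ be a symmetric $d\times d$ matrix field and $b(\theta)$ a function, with $|a|,|b|\le\eta\le1/2$ pointwise. On $V_l$ consider the quadratic forms
\[
E(v)=\min_{u|_\Sp=v}\int_\B(I+a)\nabla u\cdot\nabla u,\qquad M(v)=\av{(1+b)v^2}.
\]
We identify them with operators on $V_l\subset L^2(\Sp)$ and put $T_l=\tr(M^{-1}E)$.

Let $U:V_l\to L^2(\B;\R^d)$ send $v$ to the gradient of its harmonic extension. Let $P$ be the orthogonal projection of $L^2(\B;\R^d)$ onto $\nabla H^1_0(\B)$. Write $M=I+B$, and set
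\[
E_0=U^*U,\qquad E_1=U^*aU,\qquad E_2=U^*aPaU .
\]

\begin{lemma}\label{le:matrix}
For every $l\ge1$,
\[
T_l=s_l+\mathcal L_l(a,b)+\mathcal Q_l(a,b)+O\big(\eta s_l(\|a\|^2+\|b\|^2)\big),
\]
where
\[
\mathcal L_l=\tr E_1-s_l\av b,\qquad \mathcal Q_l=\tr(B^2E_0-BE_1)-\|PaU\|_\HS^2 .
\]
Moreover $|\mathcal L_l|\le s_l\av{|a|+|b|}$, $\|PaU\|_\HS^2\le s_l\|a\|^2$, and
\begin{equation}\label{eq:Bterms}
|\tr(B^2E_0-BE_1)|\le Cs_l\|b\|(\|a\|+\|b\|).
\end{equation}
Finally, $T_l$ extends holomorphically to complex $a,b$ with $|a|,|b|<1/2$, and $|T_l|\le Cs_l$ there.
\end{lemma}

\begin{proof}
Minimize over $\nabla u\in Uv+\nabla H^1_0$. Since $PU=0$, this gives
\begin{equation}\label{eq:schur}
E=E_0+E_1-U^*aP(I+PaP)^{-1}PaU=E_0+E_1-E_2+R,
\end{equation}
where $R$ has trace norm at most $2\eta\|aU\|_\HS^2$.

Since $a$ and $b$ depend only on $\theta$, formulas \eqref{eq:addition} and \eqref{eq:rays} give
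\[
\|aU\|_\HS^2\le s_l\|a\|^2,\qquad\|B\|_\HS^2\le N_l\|b\|^2,\qquad\tr(BE_0)=s_l\av b,\qquad|\tr E_1|\le s_l\av{|a|}.
\]
In operator norm, $B$ is bounded by $\eta$, $M^{-1}$ by $2$, $E_0$ by $l$ and $U$ by $\sqrt l$. In particular $\|E_1\|_\HS\le\sqrt{ls_l}\,\|a\|$. Together with $lN_l\le2s_l$, this proves \eqref{eq:Bterms}.

Expanding $M^{-1}=(I+B)^{-1}$, we get the identity
\[
T_l=s_l+\mathcal L_l+\mathcal Q_l+\tr\big(-B^3M^{-1}E_0+B^2M^{-1}E_1+BM^{-1}E_2+M^{-1}R\big).
\]
Each of the last four terms is bounded by $C\eta$ times one of $l\|B\|_\HS^2$, $\|B\|_\HS\|E_1\|_\HS$ or $\|aU\|_\HS^2$. This gives the remainder estimate.

The first expression in \eqref{eq:schur} is holomorphic in $a$, with trace norm at most $Cs_l$. The last assertion follows.
\end{proof}

Now take a Lipschitz function $f$ on $\Sp$ and a function $\psi\in\Ha_2\oplus\Ha_3$. Assume that
\[
\e=\|f\|_\infty+\|\nabla f\|_\infty+\|\psi\|
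\]
is small, and write $\|(f,\psi)\|_*^2=\|f\|^2+\|\nabla f\|^2+\|\psi\|^2$. Define
\begin{equation}\label{eq:map}
\varphi(\theta)=\frac{\theta+\nabla\psi(\theta)}{|\theta+\nabla\psi(\theta)|},\qquad\Psi(r\theta)=re^{f(\theta)}\varphi(\theta).
\end{equation}
Then $\varphi$ is a diffeomorphism of $\Sp$, and $\Psi$ is a bi-Lipschitz map of $\B$ onto
\[
\Omega_h=\{r\theta:0\le r<e^{h(\theta)}\},\qquad h=f\circ\varphi^{-1}.
\]
Pull the Rayleigh quotient of $\Omega_h$ back by $\Psi$. This produces forms $E$ and $M$ as above, in which $I+a=(\det\Psi')(\Psi'^{\,T}\Psi')^{-1}$ and $1+b$ is the surface Jacobian. By the min-max principle, the eigenvalues of $M^{-1}E$ are upper bounds for $\sigma_0,\dots,\sigma_{N_l-1}$. Hence
\begin{equation}\label{eq:ritz}
S_{N_l-1}(\Omega_h)\le T_l .
\end{equation}
We study the scale invariant quantity
\[
F_l(f,\psi)=\Big(\frac{|\Omega_h|}{|\B|}\Big)^{1/d}\frac{T_l}{s_l}.
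\]

\begin{proposition}\label{pr:expansion}
For each $l\ge1$ there is an $O(d)$-invariant quadratic form $q_l$ such that
\[
F_l(f,\psi)=1+q_l(f,\psi)+O\big(\e\|(f,\psi)\|_*^2\big),\qquad|q_l(f,\psi)|\le C\|(f,\psi)\|_*^2 .
\]
The constants do not depend on $l$.
\end{proposition}

\begin{proof}
The coefficients $a$, $b$ and $\det\Psi'$ depend only on $\theta$. At each point they are real analytic functions of the jet $J=(f,\nabla f,\nabla\psi,\nabla^2\psi)$. Because $\psi$ lies in a finite dimensional space, $|J|\le C\e$ and $\|J\|\le C\|(f,\psi)\|_*$.

Write $a=a_1+a_2+O(|J|^3)$, with $a_i$ homogeneous of degree $i$ in $J$, and expand $b$ in the same way. Lemma~\ref{le:matrix} gives
\begin{equation}\label{eq:Texp}
T_l=s_l+\mathcal L_l(a_1,b_1)+\big[\mathcal L_l(a_2,b_2)+\mathcal Q_l(a_1,b_1)\big]+O(\e s_l\|J\|^2).
\end{equation}
The volume ratio $\av{\det\Psi'}$ has an expansion of the same type. Multiplying the two gives the claim, apart from a possible linear term.

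That term is $O(d)$-invariant and bounded in the norm $\|\cdot\|_*$, so it is a multiple of $\av f$. Adding a constant to $f$ only dilates $\Omega_h$, and leaves $F_l$ unchanged. Thus the linear term vanishes.
\end{proof}

\section{\bf Nearly spherical domains --- local optimality of the ball}\label{sec:local}

The $\Ha_m$ are inequivalent irreducible representations of $O(d)$, so it suffices to study $q_l$ one degree at a time. We treat high degrees uniformly in $l$, and each low degree in the limit $l\to\infty$.

\begin{lemma}[High degrees]\label{le:highmodes}
If $l,m\ge1$ and $f\in\Ha_m$ with $\|f\|=1$, then
\[
q_l(f,0)\le-c\lambda_m+C\sqrt{\lambda_m}.
\]
\end{lemma}

\begin{proof}
Let $\nabla_\tau u$ be the part of $\nabla u$ orthogonal to the radius. When $\psi=0$,
\[
(I+a)\nabla u\cdot\nabla u=e^{(D-1)f}\big(u_r^2+|\nabla_\tau u-u_r\nabla f|^2\big),\qquad1+b=e^{Df}\sqrt{1+|\nabla f|^2}.
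\]
The terms quadratic in $\nabla f$ are $|\nabla f|^2u_r^2$ in the first expression and $\frac12|\nabla f|^2$ in the second. Since $\|\nabla f\|^2=\lambda_m$, the inequality in \eqref{eq:rays} gives
\[
\mathcal L_l(a_2,b_2)=\lambda_m\Big(\sum_{k=1}^l\frac{k^2m_k}{2k+D-1}-\frac{s_l}2\Big)+O(s_l\sqrt{\lambda_m})\le Cs_l\sqrt{\lambda_m}.
\]
Next, $b_1=Df$ has norm $D$, so the expression in \eqref{eq:Bterms} is $O(s_l\sqrt{\lambda_m})$. The volume factor contributes $d/2$ to $q_l$. By \eqref{eq:Texp}, therefore,
\begin{equation}\label{eq:gain}
s_lq_l(f,0)\le Cs_l\sqrt{\lambda_m}-\|Pa_1U\|_\HS^2 .
\end{equation}
It remains to bound the last term from below.

Let $u=r^kY$ with $Y\in\Ha_k$ and $k\ge1$. Under the map \eqref{eq:map} with data $(tf,0)$, the harmonic polynomial $u$ pulls back to $e^{tkf}u$. This function solves the pulled back Laplace equation. Differentiating at $t=0$ gives $\operatorname{div}(a_1\nabla u)=-k\Delta(fu)$ weakly in $\B$, which means
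\[
Pa_1\nabla u=-kP\nabla(fu).
\]
Now $\int_\B|P\nabla(fu)|^2$ is the Dirichlet integral of $fu=r^kfY$ minus that of the harmonic function with the same boundary values. Hence
\[
\int_\B|P\nabla(fu)|^2=\sum_{j}\Big(\frac{k^2+\lambda_j}{2k+D-1}-j\Big)\|\Pi_j(fY)\|^2=\sum_j\frac{(j-k)^2\,\|\Pi_j(fY)\|^2}{2k+D-1}.
\]
Only degrees $j\le k+m$ occur, and for these $|\lambda_j-\lambda_k|\le|j-k|(2k+m+D-1)$. Also
\[
\sum_j(\lambda_j-\lambda_k)^2\|\Pi_j(fY)\|^2=\|(-\Delta-\lambda_k)(fY)\|^2=\|\lambda_mfY-2\nabla f\cdot\nabla Y\|^2 .
\]
Sum over an orthonormal basis of $\Ha_k$ and use \eqref{eq:addition}:
\[
\sum_Y\sum_j(j-k)^2\|\Pi_j(fY)\|^2\ge\frac{m_k(\lambda_m^2+4\lambda_m\lambda_k/D)}{(2k+m+D-1)^2}\ge c\,m_k\lambda_m .
\]
Since $k^2/(2k+D-1)\ge k/(D+1)$, summing over $k\le l$ gives $\|Pa_1U\|_\HS^2\ge cs_l\lambda_m$. Insert this into \eqref{eq:gain}.
\end{proof}

\begin{lemma}[Low degrees]\label{le:lowmodes}
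Let $m\ge2$, $\lambda=\lambda_m$, and $f\in\Ha_m$ with $\|f\|=1$. Let $\beta\in\R$, with $\beta=0$ if $m\ge4$. Then
\begin{equation}\label{eq:limit}
\lim_{l\to\infty}q_l(f,\beta f)=\frac{D+1}2\Big(1-\frac{2\beta\lambda}D+\frac{\beta^2\lambda(3\lambda-2D+2)}{D(D+2)}\Big)-\frac{\lambda-D}{2D}.
\end{equation}
\end{lemma}

\begin{proof}
Use the data $(tf,t\beta f)$ in \eqref{eq:map}, for small $t$. The resulting domain $\Omega(t)$ is smooth. Let $G_t$ be the metric of its boundary and $\Lambda_t$ its Dirichlet-to-Neumann operator, both pulled back to $\Sp$. Then $\Lambda_t$ is a classical pseudodifferential operator of order one with principal symbol $|\xi|_{G_t}$ \cite{LU}. Let $\omega_t$ be the restriction of this symbol to the unit cosphere bundle of the round metric, and let $\aav\cdot$ be the mean over that bundle.

\emph{Step 1. For each small real $t$, we have $T_l/s_l\to\aav{\omega_t}$ as $l\to\infty$.}
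Constants in this step may depend on $f$, $\beta$ and $t$. Let $\Pi$ be the projection onto $V_l$ and let $w=1+b$. Then $M=\Pi w\Pi$ and $E=\Pi w\Lambda_t\Pi$, so
\begin{equation}\label{eq:split}
T_l=\tr(\Pi\Lambda_t\Pi)+\tr\big(M^{-1}\Pi w(I-\Pi)\Lambda_t\Pi\big).
\end{equation}
The first trace is unchanged if $\Lambda_t$ is averaged over its conjugates by $O(d)$. This group acts transitively on the unit cosphere bundle, so the averaged operator has principal symbol $\aav{\omega_t}|\xi|$. It therefore differs from $\aav{\omega_t}\Lambda_0$ by a bounded operator, and the first trace is $\aav{\omega_t}s_l+O(N_l)$.

If $p$ is a polynomial of degree $i$, then $(I-\Pi)p\Pi$ vanishes on $V_{l-i}$, whose codimension in $V_l$ is $o(N_l)$. Approximating $w$ uniformly by polynomials, we find $\|(I-\Pi)w\Pi\|_\HS^2=o(N_l)$. Since $\|\Lambda_t\Pi\|_\HS=O(l\sqrt{N_l})$, the second trace in \eqref{eq:split} is $o(lN_l)=o(s_l)$.

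\emph{Step 2. Convergence of Taylor coefficients.}
By Lemma~\ref{le:matrix}, the functions $t\mapsto T_l/s_l$ are holomorphic and uniformly bounded in a complex disk independent of $l$. By Step 1 and Vitali's theorem, their Taylor coefficients converge. Thus $\lim_lq_l(f,\beta f)$ is the coefficient of $t^2$ in
\[
\aav{\omega_t}\,\big(|\Omega(t)|/|\B|\big)^{1/d}.
\]

\emph{Step 3. Evaluation.}
Computing the volume of $\{|\xi|_{G_t}\le1\}$ in polar coordinates shows that $\aav{\omega_t^{-D}}=|\partial\Omega(t)|/|\Sp|$. So the last display is the product of the two factors
\[
\aav{\omega_t}\aav{\omega_t^{-D}}^{1/D}\qquad\text{and}\qquad\frac{(|\Omega(t)|/|\B|)^{1/d}}{(|\partial\Omega(t)|/|\Sp|)^{1/D}} .
\]
We have $G_t=G_0+2t(fG_0+\beta\nabla^2f)+O(t^2)$. Hence $\omega_t=1-tX+O(t^2)$, where $X=f+\beta\nabla^2f(\xi,\xi)$ has mean zero. The first factor is therefore
\[
1+\tfrac{D+1}2\aav{X^2}\,t^2+O(t^3).
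\]
For a symmetric form $H$ on $\R^D$, the means of $H(\xi,\xi)$ and $H(\xi,\xi)^2$ over unit vectors are $(\tr H)/D$ and $(2|H|^2+(\tr H)^2)/(D(D+2))$. Bochner's formula gives $\av{|\nabla^2f|^2}=\lambda^2-(D-1)\lambda$. So $\aav{X^2}$ equals the expression in large parentheses in \eqref{eq:limit}.

For the second factor, write $\Omega(t)=\Omega_h$ with $h=tf+O(t^2)$, and expand
\begin{equation}\label{eq:volarea}
\frac{|\Omega_h|}{|\B|}=\av{e^{dh}},\qquad\frac{|\partial\Omega_h|}{|\Sp|}=\big\langle e^{Dh}\sqrt{1+|\nabla h|^2}\big\rangle .
\end{equation}
The second factor is $1-\frac{\lambda-D}{2D}t^2+O(t^3)$, which completes the proof.
\end{proof}

We now choose the angular map. Put $\beta_2=1/4$, and $\beta_m=0$ for $m\ge4$. Let $\beta_3>0$ be the minimizer of the right side of \eqref{eq:limit} for $m=3$. Denote the limit \eqref{eq:limit} with $\beta=\beta_m$ by $\kappa_m$. Since $\lambda_2=2D+2$ and $\lambda_3=3(D+2)$, we find
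\begin{equation}\label{eq:kappa}
\kappa_2=\frac{D^2-2D-5}{4D},\qquad\kappa_3<\frac{(D-3)(D+2)}{2D},\qquad\kappa_m=\frac{D(D+2)-\lambda_m}{2D}\quad(m\ge4).
\end{equation}
The bound for $\kappa_3$ is the value of \eqref{eq:limit} at $\beta=0$, and $\kappa_2$ is the number in \eqref{eq:net}. If $D\le3$, then every $\kappa_m$ is negative.

\begin{proposition}\label{pr:local}
Let $d\le4$. There exist $\e_0,c>0$ and $l_0$ with the following property. Suppose $h$ is Lipschitz with $\|h\|_\infty+\|\nabla h\|_\infty\le\e_0$, and that $\Omega_h$ has volume $|\B|$ and centroid $0$. Then
\begin{align*}
S_{N_l-1}(\Omega_h)&\le\big(1-c\,\delta(\Omega_h)\big)s_l\qquad\text{for }l\ge l_0,\\
S_{N_l-1}(\Omega_h)&\le\big(1+C\delta(\Omega_h)\big)s_l\qquad\text{for }l\ge1 .
\end{align*}
\end{proposition}

\begin{proof}
Write $h_m=\Pi_mh$ and $\|h\|_1^2=\|h\|^2+\|\nabla h\|^2$. The constraints say $\av{e^{dh}}=1$ and $\av{e^{(d+1)h}\theta}=0$. They imply
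\begin{equation}\label{eq:constraints}
\|h_0\|+\|h_1\|\le C\e_0\|h\|,\qquad\av h=-\tfrac d2\|h\|^2+O(\e_0\|h\|^2).
\end{equation}
By \eqref{eq:volarea},
\[
|\partial\Omega_h|/|\Sp|=1+\tfrac12\big(\|\nabla h\|^2-D\|h\|^2\big)+O(\e_0\|h\|_1^2).
\]
Since $\lambda_m\ge2D+2$ for $m\ge2$, we recover Fuglede's estimate
\begin{equation}\label{eq:fuglede}
c\|h\|_1^2\le\delta(\Omega_h)\le C\|h\|_1^2
\end{equation}
for small $\e_0$.

Take $\psi=\beta_2h_2+\beta_3h_3$, define $\varphi$ by \eqref{eq:map}, and put $f=h\circ\varphi$. Then $\Psi(\B)=\Omega_h$ and $\e\le C\e_0$. Also
\[
\|f-h\|_\infty\le C\|\nabla h\|_\infty\|\psi\|\le C\e_0\|h\|,
\]
and $\|\nabla f\|$ is comparable to $\|\nabla h\|$. So $\|(f,\psi)\|_*$ is comparable to $\|h\|_1$. The second inequality of the proposition now follows from \eqref{eq:ritz}, Proposition~\ref{pr:expansion} and \eqref{eq:fuglede}.

Write $f_m=\Pi_mf$. By \eqref{eq:constraints} and the bound on $f-h$, the pair $(f,\psi)$ differs from $\sum_{m\ge2}(f_m,\beta_mf_m)$ by $O(\e_0\|h\|)$ in the norm $\|\cdot\|_*$. Since $q_l$ is bounded and invariant, Schur's lemma gives
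\[
q_l(f,\psi)=\sum_{m\ge2}q_{l,m}\|f_m\|^2+O(\e_0\|h\|_1^2),
\]
where $q_{l,m}=q_l(Y,\beta_mY)$ for any unit vector $Y\in\Ha_m$.

By Lemma~\ref{le:highmodes} there is $m_0\ge4$ such that $q_{l,m}\le-c\lambda_m$ for all $m\ge m_0$ and all $l$. For the finitely many degrees $2\le m<m_0$, we have $q_{l,m}\to\kappa_m<0$. After decreasing $c$, we thus have $q_{l,m}\le-c\lambda_m$ for all $m\ge2$ and $l\ge l_0$. Hence
\[
F_l(f,\psi)\le1-(c-C\e_0)\|h\|_1^2\qquad(l\ge l_0).
\]
Choose $\e_0$ small, and apply \eqref{eq:ritz} and \eqref{eq:fuglede}.
\end{proof}

\section{\bf Convex domains --- Proof of Theorem~\ref{th:main} and Corollary~\ref{co:functionals}}

We use standard facts about convex sets, for which see \cite{Sch}. The first lemma will rule out degenerate competitors.

\begin{lemma}\label{le:crude}
Every convex domain satisfies $\sigma_n\le C(n/|\partial\Omega|)^{1/D}$ for $n\ge1$.
\end{lemma}

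\begin{proof}
Surface area is monotone under inclusion of convex sets. So a ball of radius $4r$ contains at most $|\Sp|(4r)^D$ of the boundary area. Choose $r$ with $(n+1)|\Sp|(4r)^D=|\partial\Omega|$. A maximal $4r$-separated subset of $\partial\Omega$ then has at least $n+1$ points $x$. The functions $u_x(y)=(2r-|y-x|)_+$ have pairwise disjoint open supports.

Let $B_r$ be the ball of radius $r$ about such a point $x$. By convexity,
\[
\int_\Omega|\nabla u_x|^2=|\Omega\cap B_{2r}|\le2^d|\Omega\cap B_r|.
\]
Start at a point of $\Omega\cap B_r$ and move perpendicularly toward a supporting hyperplane at $x$. One stays in $B_r$, and one meets $\partial\Omega$ by the time the hyperplane is reached. So the projection of $\partial\Omega\cap B_r$ onto the hyperplane covers that of $\Omega\cap B_r$, and $|\Omega\cap B_r|\le r|\partial\Omega\cap B_r|$.

Since $u_x\ge r$ on $B_r$, its Rayleigh quotient is at most $2^d/r$. The min-max principle gives $\sigma_n\le2^d/r$.
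\end{proof}

\begin{lemma}\label{le:weyl}
Suppose the convex domains $\Omega_i$ converge in the Hausdorff metric to a convex domain $K$, and $n_i\to\infty$. Then
\[
\limsup_{i\to\infty}\frac{S_{n_i}(\Omega_i)}{S_{n_i}(\B)}\le\Big(\frac{|\Sp|}{|\partial K|}\Big)^{1/D}.
\]
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. At almost every $x\in\partial K$ the supporting hyperplane is unique. Use coordinates $(y',y_d)$ centered at $x$, in which this hyperplane is $\{y_d=0\}$. Near $x$, the domain $K$ lies below the graph of a concave function that is $o(|y'|)$.

For each small $r$, and then for all large $i$, the domain $\Omega_i$ is given in the ball $B(x,r)$ by $y_d<g_i(y')$. Here $g_i$ is concave and $|g_i|\le\eta r/2$ for $|y'|\le2r$. Concavity gives $|\nabla g_i|\le\eta$ for $|y'|\le r$. The same bounds hold for $K$. By the Vitali covering theorem, finitely many disjoint balls of this kind cover all but a fraction $\eta$ of the area of $\partial K$.

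In each ball, $\Omega_i$ contains the region
\[
\{|y'|<(1-\eta)r,\ \ g_i(y')-\eta r<y_d<g_i(y')\}.
\]
Use trial functions on this region that vanish on its side and bottom. A vertical shear maps the region to a cylinder, and changes Rayleigh quotients by a factor $1+O(\eta)$. On the cylinder the eigenvalues are $\sqrt\mu\coth(\eta r\sqrt\mu)$, where $\mu$ runs over the Dirichlet eigenvalues of the base.

The cylinders do not depend on $i$, and their bases have total area $(1+O(\eta))|\partial K|$. Apply Weyl's law to the bases, and compare with Weyl's law for the numbers $\sigma_j(\B)\sim\sqrt{\lambda_{\sigma_j(\B)}}$ on $\Sp$. We obtain $i_0$ and $j_0$ such that
\[
\sigma_j(\Omega_i)\le(1+C\eta)\big(|\Sp|/|\partial K|\big)^{1/D}\sigma_j(\B)\qquad(i\ge i_0,\ j\ge j_0).
\]
The eigenvalues with $j<j_0$ are bounded by the case $j=j_0$. Sum over $j\le n_i$, let $i\to\infty$, and then let $\eta\to0$.
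\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Translate so that $\Omega$ has centroid $0$. A convex domain has inradius at least $|\Omega|/|\partial\Omega|$. So convex domains of volume $|\B|$ and bounded surface area have bounded diameter, and by Blaschke's theorem they form a compact family. Volume, surface area and centroid are continuous on it.

\emph{Small deficit.}
By compactness and the equality case of the isoperimetric inequality, $\Omega\to\B$ in the Hausdorff metric as $\delta(\Omega)\to0$. Suppose $e^{-\eta}\B\subset\Omega=\Omega_h\subset e^\eta\B$. Every supporting hyperplane has distance at least $e^{-\eta}$ from the origin, that is,
\[
e^h\big/\sqrt{1+|\nabla h|^2}\ge e^{-\eta}\quad\text{a.e.}
\]
Hence $|\nabla h|^2\le e^{4\eta}-1$. So there is $\delta_0>0$ such that Proposition~\ref{pr:local} applies whenever $\delta(\Omega)\le\delta_0$.

This proves the theorem for such domains at large closed shells. The sequence $n\mapsto S_n(\Omega)$ is convex, while $n\mapsto S_n(\B)$ is affine between consecutive closed shells. So the inequality holds for every $n\ge N_{l_0}-1$.

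\emph{Large deficit.}
We claim that for all large $n$,
\[
S_n(\Omega)\le(1-\delta_0/2)^{1/D}S_n(\B)\qquad\text{whenever }\delta(\Omega)\ge\delta_0 .
\]
If not, the inequality fails along sequences $\Omega_i$ and $n_i\to\infty$. Since $\sigma_j(\B)$ is comparable to $j^{1/D}$, Lemma~\ref{le:crude} shows that $|\partial\Omega_i|$ is bounded. A subsequence converges to a convex domain $K$ with $|\Sp|/|\partial K|\le1-\delta_0$. This contradicts Lemma~\ref{le:weyl}.

As $\delta(\Omega)<1$, the claim gives the theorem in this case too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:functionals}]
For every $n\ge1$ we have $S_n(\Omega)\le(1+C\delta(\Omega))S_n(\B)$. When $\delta(\Omega)\le\delta_0$, this follows from the second inequality in Proposition~\ref{pr:local} and convexity in $n$. When $\delta(\Omega)>\delta_0$, it follows from Lemma~\ref{le:crude}. Combined with Theorem~\ref{th:main}, it gives a constant $K_0$ such that
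\begin{equation}\label{eq:alln}
S_n(\Omega)-S_n(\B)\le\delta(\Omega)\big(K_0-cS_n(\B)\big)\qquad\text{for all }n\ge1 .
\end{equation}

Let $\tau_j=\sigma_j(\B)$, and let $\Phi$ be differentiable, concave and increasing on $(0,\infty)$. The weights $\Phi'(\tau_j)$ are nonnegative and nonincreasing in $j$. Concavity, summation by parts and \eqref{eq:alln} yield
\begin{align*}
\sum_{j=1}^n\big(\Phi(\sigma_j)-\Phi(\tau_j)\big)&\le\sum_{j=1}^n\Phi'(\tau_j)(\sigma_j-\tau_j)\\
&\le\delta(\Omega)\Big(K_0\Phi'(1)-c\sum_{j=1}^n\tau_j\Phi'(\tau_j)\Big).
\end{align*}
Take $\Phi'(x)=x^{p-1}$ with $-D\le p\le1$. Then $\sum\tau_j\Phi'(\tau_j)\ge\sum\tau_j^{-D}$, and the latter series diverges. So the last parenthesis is negative for all $n\ge n_1$, with $n_1$ independent of $p$. This handles the powers and, for $p=0$, the product.

For $\Phi(x)=-e^{-tx}$, let $n\to\infty$. The parenthesis is negative for all small $t$, because $\sum_j\tau_je^{-t(\tau_j-1)}\to\infty$ as $t\to0$.
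\end{proof}

\section{\bf Ellipsoids --- Proof of Theorem~\ref{th:high}}

We show that for ellipsoids the trial space chosen above is exact to second order. Let $f$ be the multiple of $\theta_1^2-\theta_2^2$ with $\|f\|=1$, so that $f\in\Ha_2$. For small $t$ put
\[
h^t=-\tfrac12\log(1-2tf).
\]
The domain $\Omega(t)=\Omega_{h^t}$ is an ellipsoid. Parametrize it by \eqref{eq:map}, with $\psi=tf/4$ and radial datum $h^t\circ\varphi=tf+O(t^2)$. Fix $l$. By Proposition~\ref{pr:expansion},
\begin{equation}\label{eq:ellF}
\Big(\frac{|\Omega(t)|}{|\B|}\Big)^{1/d}\frac{T_l}{s_l}=1+q_l(f,f/4)\,t^2+O(t^3).
\end{equation}
In the rest of this section, implied constants may depend on $l$.

Let $\Lambda_t$ be the pulled back Dirichlet-to-Neumann operator, and let $W$ be its derivative at $t=0$. For $Y\in\Ha_k$ we claim
\begin{equation}\label{eq:W}
WY=k(k-1)fY-\nabla f\cdot\nabla Y-k\Lambda_0(fY)+\tfrac14(k-\Lambda_0)(\nabla f\cdot\nabla Y).
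\end{equation}
Ignore the angular map for a moment. To first order in $t$, the harmonic function with boundary values $Y$ is $r^kY$ minus $tk$ times the harmonic extension of $fY$. To the same order, the normal is $\theta-t\nabla f$, and the derivative is evaluated at $r=1+tf$. This gives the first three terms. Conjugating by $\varphi$ adds the commutator of the vector field $\frac14\nabla f$ with $\Lambda_0$, which is the last term.

The product $fY$ has components only in degrees $k-2$, $k$ and $k+2$. The same holds for $\nabla f\cdot\nabla Y=\frac12(\Delta+\lambda_2+\lambda_k)(fY)$, and
\[
\Pi_{k+2}(\nabla f\cdot\nabla Y)=\tfrac12(\lambda_2+\lambda_k-\lambda_{k+2})\Pi_{k+2}(fY)=-2k\,\Pi_{k+2}(fY).
\]
Therefore \eqref{eq:W} gives
\[
\Pi_{k+2}WY=\big[k(k-1)+2k-k(k+2)+k\big]\Pi_{k+2}(fY)=0 .
\]
So $W$ maps $V_l$ into itself. For bounded $v\in V_l$, the function $\Lambda_tv$ thus lies within $O(t^2)$ of $V_l$.

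The operator $\Lambda_t$ is self-adjoint in $L^2((1+b)\,d\theta)$. Choose eigenvectors $v$ of $M^{-1}E$ that form an orthonormal basis of $V_l$ in this space. Their eigenvalues satisfy $\mu\le l+O(t)$, and we have just shown that $(\Lambda_t-\mu)v=O(t^2)$.

Beyond its first $N_l$ eigenvalues, the spectrum of $\Lambda_t$ lies above $l+1-O(t)$. Hence the component $v'$ of $v$ in that part of the spectrum satisfies $v'=O(t^2)$ and $\Lambda_tv'=O(t^2)$. The vectors $v-v'$ form a basis of the span of the first $N_l$ eigenfunctions. Their Gram and energy matrices differ by $O(t^4)$ from those of the vectors $v$. Consequently
\[
S_{N_l-1}(\Omega(t))=T_l+O(t^4).
\]

By Lemma~\ref{le:lowmodes} and \eqref{eq:kappa},
\[
q_l(f,f/4)\longrightarrow\kappa_2=\frac{d^2-4d-2}{4(d-1)}\qquad(l\to\infty),
\]
and $\kappa_2>0$ for $d\ge5$. For each large $l$, formula \eqref{eq:ellF} now shows that $\Omega(t)$, rescaled to volume $|\B|$, has $S_{N_l-1}>s_l$ for all small $t\ne0$. \qed

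\section{\bf Thin domains --- Proof of Theorem~\ref{th:perimeter}}\label{sec:thin}

The function $\varrho$ is continuous and positive. It tends to $\infty$ as $\alpha\to0$ and to $1$ as $\alpha\to\infty$. Since $1\le\xi\coth\xi\le1+\xi^2/3$,
\[
\varrho(1)\le\int_0^\infty\Big(1-\frac{3\xi^2}{3+\xi^2}\Big)_+d\xi=3\sqrt3\arctan\frac1{\sqrt2}-\sqrt6<\frac34 .
\]
So $\varrho$ attains its minimum $\varrho_*\in(0,3/4)$ at some point $\alpha_*$.

We work with the Riesz mean $\mathcal R(\mu)=\sum_{j\ge0}(\mu-\sigma_j)_+$, which determines the sums through
\begin{equation}\label{eq:legendre}
S_n=\max_{\mu\ge0}\big[(n+1)\mu-\mathcal R(\mu)\big].
\end{equation}
Consider a rectangle of length $\ell$ and half-width $\alpha$, with the Steklov condition on the two sides of length $\ell$. Its eigenvalues are $\xi\tanh\alpha\xi$ and $\xi\coth\alpha\xi$, where $\xi=\pi j/\ell$. Here $j\ge1$ if the two ends carry Dirichlet conditions, and $j\ge0$ if they carry Neumann conditions. Both expressions increase with $\xi$. Comparing sums with integrals shows that in either case the Riesz mean is
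\begin{equation}\label{eq:strip}
\frac\ell\pi\,\mu^2\varrho(\alpha\mu)+O(\mu),
\end{equation}
uniformly in $\ell$ and $\alpha$.

\emph{Upper bound.}
Let $\Omega_i$ be convex with perimeter $2$, and let $n_i\to\infty$. After translating and passing to a subsequence, $\Omega_i$ converges to a compact convex set. If the limit has interior, Lemma~\ref{le:weyl} gives
\begin{equation}\label{eq:noncollapse}
\limsup_i\,2S_{n_i}(\Omega_i)/n_i^2\le\pi/2<\pi/(2\varrho_*).
\end{equation}
Otherwise we may assume the limit is $[0,1]\times\{0\}$.

Fix a small $\eta>0$. Over the interval $[\eta/2,1-\eta/2]$, the domain $\Omega_i$ is given for large $i$ by $|y-z_i(x)|<\alpha_i(x)$. Its upper and lower boundaries are concave and convex graphs that tend uniformly to $0$. So $z_i'$ and $\alpha_i'$ tend uniformly to $0$ on $[\eta,1-\eta]$. On this smaller interval we also have $|\alpha_i'|\le2\alpha_i/\eta$, because $\alpha_i$ is concave and positive.

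Split $[\eta,1-\eta]$ into finitely many intervals $I$ of length at most $\eta^2$. Let $\bar\alpha$ be the value of $\alpha_i$ at the midpoint of $I$. For large $i$, the map
\[
(x,y)\mapsto\big(x,\ z_i(x)+y\,\alpha_i(x)/\bar\alpha\big)
\]
takes $I\times(-\bar\alpha,\bar\alpha)$ onto the part of $\Omega_i$ over $I$, and its derivative is within $O(\eta)$ of the identity. Use trial functions that vanish at the ends of each piece. Then \eqref{eq:strip} gives
\[
\mathcal R(\mu)\ge(1-C\eta)\frac{\varrho_*}\pi\mu^2-C_\eta\,\mu\qquad\text{for all }\mu\ge0,
\]
with $C_\eta$ independent of $i$. By \eqref{eq:legendre},
\[
2S_{n_i}(\Omega_i)\le\frac{\pi(n_i+1+C_\eta)^2}{2(1-C\eta)\varrho_*}.
\]
Letting $i\to\infty$ and then $\eta\to0$ proves the upper bound.

\emph{Lower bound.}
Put $\mu=\pi n/(2\varrho_*)$ and $\alpha=\alpha_*/\mu$, and let $\Omega=(0,1)\times(-\alpha,\alpha)$. Cut off a square at each end, and impose Neumann conditions on the cuts. This can only lower the eigenvalues. Since $\alpha\mu$ is fixed, scaling shows that the number of eigenvalues below $\mu$ of each square does not depend on $n$. Applying \eqref{eq:strip} to the middle piece, we get $\mathcal R(\mu)\le\varrho_*\mu^2/\pi+C\mu$. Hence by \eqref{eq:legendre},
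\[
S_n(\Omega)|\partial\Omega|\ge2S_n(\Omega)\ge\frac{\pi n^2}{2\varrho_*}-Cn .
\]
The statement about the area follows from \eqref{eq:noncollapse}. \qed

\section{\bf Examples}\label{sec:examples}

The numerical values in this section are illustrations and are not used in the proofs.

\subsection*{Ellipses and ellipsoids}
By \cite[Table 2]{GLS}, the ellipse with squared eccentricity $1/2$ has $S_2|\partial\Omega|\approx1.0340\cdot4\pi$. Its perimeter is about $1.0225$ times that of the disk of equal area. So at equal area its sum $S_2$ exceeds that of the disk by about one percent, and some restriction on $n$ appears necessary in Theorem~\ref{th:main}.

For large closed shells, the coefficient \eqref{eq:net} that governs nearly round ellipsoids equals $-\frac32$, $-\frac58$, $-\frac16$, $\frac3{16}$, $\frac12$ in dimensions $2,3,4,5,6$.

\subsection*{Rectangles}
Numerical integration gives $\varrho(1)\approx0.743$, $\alpha_*\approx1.03$ and $\varrho_*\approx0.740$. The rectangles of Section~\ref{sec:thin} therefore have aspect ratio about $1.03\,n$. At equal perimeter their sums exceed those of the disk by about $35$ percent, in the limit $n\to\infty$.

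\begin{thebibliography}{99}

\bibitem{AKO} E. Akhmetgaliyev, C.-Y. Kao and B. Osting, \emph{Computational methods for extremal Steklov problems}, SIAM J. Control Optim. 55 (2017), 1226--1240.

\bibitem{Ba} M. Baur, \emph{Sums of Dirichlet eigenvalues in proximity of the disk and the ball}, arXiv:2610.13256.

\bibitem{Br} F. Brock, \emph{An isoperimetric inequality for eigenvalues of the Stekloff problem}, Z. Angew. Math. Mech. 81 (2001), 69--71.

\bibitem{BFNT} D. Bucur, V. Ferone, C. Nitsch and C. Trombetti, \emph{Weinstock inequality in higher dimensions}, J. Differential Geom. 118 (2021), 1--21.

\bibitem{DKL} M. Dambrine, D. Kateb and J. Lamboley, \emph{An extremal eigenvalue problem for the Wentzell--Laplace operator}, arXiv:1401.7098.

\bibitem{FL} R. L. Frank and S. Larson, \emph{Semiclassical inequalities for Dirichlet and Neumann Laplacians on convex domains}, arXiv:2410.04769.

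\bibitem{Fu} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. 314 (1989), 619--638.

\bibitem{GLS} A. Girouard, R. S. Laugesen and B. A. Siudeja, \emph{Steklov eigenvalues and quasiconformal maps of simply connected planar domains}, Arch. Ration. Mech. Anal. 219 (2016), 903--936.

\bibitem{HPhS} A. Henrot, G. A. Philippin and A. Safoui, \emph{Some isoperimetric inequalities with application to the Stekloff problem}, J. Convex Anal. 15 (2008), 581--592.

\bibitem{HPS} J. Hersch, L. E. Payne and M. M. Schiffer, \emph{Some inequalities for Stekloff eigenvalues}, Arch. Rational Mech. Anal. 57 (1975), 99--114.

\bibitem{L} S. Larson, \emph{Asymptotic shape optimization for Riesz means of the Dirichlet Laplacian over convex domains}, arXiv:1611.05680.

\bibitem{LS} R. S. Laugesen and B. A. Siudeja, \emph{Sums of Laplace eigenvalues: rotations and tight frames in higher dimensions}, arXiv:1101.0263.

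\bibitem{LU} J. M. Lee and G. Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. 42 (1989), 1097--1112.

\bibitem{P} L. Provenzano, \emph{Remarks on Weyl-type bounds for Steklov eigenvalues}, arXiv:2608.09632.

\bibitem{PS} L. Provenzano and J. Stubbe, \emph{Weyl-type bounds for Steklov eigenvalues}, J. Spectr. Theory 9 (2019), 349--377.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{TV} C. H. Tan and R. Viator, \emph{Steklov eigenvalues of nearly hyperspherical domains}, arXiv:2310.03960.

\bibitem{VO} R. Viator and B. Osting, \emph{Steklov eigenvalues of nearly spherical domains}, arXiv:2104.03380.

\bibitem{We} A. Weinstein, \emph{Asymptotics of eigenvalue clusters for the Laplacian plus a potential}, Duke Math. J. 44 (1977), 883--892.

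\bibitem{W} R. Weinstock, \emph{Inequalities for a classical eigenvalue problem}, J. Rational Mech. Anal. 3 (1954), 745--753.

\bibitem{ZTL} H. Zhang, Q. Tang and Y. Li, \emph{A sharp fixed-volume product inequality for the first $N$ nonzero Steklov eigenvalues}, arXiv:2606.22571.

\end{thebibliography}

\end{document}
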